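\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage[a4paper]{geometry}

\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\newtheorem{corollaryletters}[theoremletters]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\op{C}_{#1}(#2)}
\newcommand{\no}[2]{\op{N}_{#1}(#2)}
\newcommand{\fit}[1]{\op{F}(#1)}
\newcommand{\Op}[1]{\op{O}_p(#1)}
\newcommand{\Out}{\op{Out}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\bf Square-free class sizes in arbitrary products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
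\maketitle

\begin{abstract}
\noindent Let $G=AB$ be a finite group and let $p$ be a prime. Suppose that $p^2$ does not divide the class size in $G$ of any $p$-regular element of prime power order in $A\cup B$. We prove that no chief factor of $G$ has order divisible by $p^2$, and that the Frattini subgroup of a Sylow $p$-subgroup is normal in $G$. No condition is placed on the factorisation or on the prime. When $\gcd(p-1,\abs{G})=1$ we also obtain a necessary and sufficient condition. Finally, we show that $\abs{G:\Op{G}}_p$ is unbounded even if every element of $A\cup B$ has class size not divisible by $p^2$, whereas the sharp bound is $p^4$ if all these class sizes are square-free.
\end{abstract}


\section{Introduction}

Every group in this paper is finite. The sizes of the conjugacy classes of a group say a good deal about its structure, and so do its factorisations as a product of two subgroups. A line of research joining both subjects asks what can be deduced about $G=AB$ when only the class sizes of elements of $A\cup B$ are restricted. Most answers require $A$ and $B$ to be linked by a normality or permutability condition. Our purpose is to show that, for square-free class sizes, the structural conclusions need no such link, and to determine what becomes of the numerical bounds without it.

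Groups with square-free class sizes were studied by Chillag and Herzog \cite{CH}. Cossey and Wang \cite{CW} fixed a prime $p$ with $\gcd(p-1,\abs{G})=1$ and assumed only that no class size is divisible by $p^2$. The set of elements involved was then reduced by Liu, Wang and Wei \cite{LWW}, and by Qian and Wang \cite{QW}, who needed only the $p$-regular elements of prime power order.

For factorised groups, Ballester-Bolinches, Cossey and Li \cite{BCL} and then Felipe, Mart\'inez-Pastor and Ortiz-Sotomayor \cite{FMO} treated \emph{mutually permutable products}, in which each factor permutes with all subgroups of the other. The latter authors went on to give versions of their results for \emph{core-factorisations} \cite[Section 5]{FMO2}. These are the products in which every non-trivial quotient has a non-trivial normal subgroup inside the image of $A$ or of $B$. (In \cite{FMO2} the conditions are imposed only on zeros of irreducible characters, a refinement that we do not pursue.) For arbitrary products, the closest result we know is due to Felipe, Kazarin, Mart\'inez-Pastor and Sotomayor \cite{FKMS} and concerns the first power of $p$: if $p$ does not divide the class size of any $p$-regular element of prime power order in $A\cup B$, then $G=\Op{G}\times\op{O}_{p'}(G)$.

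We write $\abs{x^G}$ for the class size of $x$ in $G$, $n_p$ for the $p$-part of an integer $n$, and $\pi(G)$ for the set of primes dividing $\abs{G}$. An element is \emph{$p$-regular} if its order is prime to $p$. Other notation follows \cite{DH}. The hypothesis on $G=AB$ that we study is
\[
(\mathrm{H}_p)\qquad p^2\nmid\abs{x^G}\ \text{ for every $p$-regular element $x\in A\cup B$ of prime power order.}
\]
Our main result holds for every factorisation and every prime.

\begin{theoremletters}\label{main}
Let $G=AB$ be the product of the subgroups $A$ and $B$, let $p$ be a prime, and let $P$ be a Sylow $p$-subgroup of $G$. If $(\mathrm{H}_p)$ holds, then:

\emph{(1)} No chief factor of $G$ has order divisible by $p^2$.

\emph{(2)} $\Phi(P)$ is normal in $G$. In particular, the Sylow $p$-subgroups of $G/\Op{G}$ are elementary abelian.
\end{theoremletters}

For mutually permutable products, the two parts of the next corollary are Theorems B and C of \cite{FMO}. Note that in Theorem \ref{main} the conclusion on $G/\Op{G}$ needs neither the coprimality condition nor $p$-solubility.

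\begin{corollaryletters}\label{cormain}
Let $G=AB$ be the product of the subgroups $A$ and $B$, and suppose that $(\mathrm{H}_p)$ holds.

\emph{(1)} If $\gcd(p-1,\abs{G})=1$, then $G$ is soluble and $p$-nilpotent, and the Sylow $p$-subgroups of $G/\Op{G}$ are elementary abelian.

\emph{(2)} If $G$ is $p$-soluble, then $G$ is $p$-supersoluble.
\end{corollaryletters}

In the first part one can dispense with the factorisation altogether, and weaken the hypothesis until it becomes necessary as well as sufficient. This covers products of any number of pairwise permutable subgroups (Corollary \ref{many}).

\begin{theoremletters}\label{charac}
Let $G$ be a group and let $p$ be a prime with $\gcd(p-1,\abs{G})=1$. The following are equivalent:

\emph{(1)} For each prime $q\neq p$, a Sylow $q$-subgroup of $G$ is generated by elements whose class sizes in $G$ are not divisible by $p^2$.

\emph{(2)} $G$ is soluble and $p$-nilpotent, and the Sylow $p$-subgroups of $G/\Op{G}$ are elementary abelian.
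\end{theoremletters}

It is natural to ask for the order of these elementary abelian groups when all elements of the factors are restricted. If $p$ is odd and no class size of $G$ is divisible by $p^2$, then $\abs{G:\Op{G}}_p\leq p^3$, by Li and Yang \cite{LY}. For products there is no bound at all.

\begin{theoremletters}\label{unbounded}
For every prime $p$ and every $n\geq1$ there is a soluble group $G=AB$ with $\gcd(p-1,\abs{G})=1$ such that $p^2\nmid\abs{x^G}$ for all $x\in A\cup B$, while $\Op{G}=1$ and $\abs{G}_p=p^n$.
\end{theoremletters}

A bound reappears when all primes are considered at once. For mutually permutable products, part (1) below is \cite[Theorem E]{FMO}, and the bound in part (2) is $p^2$ by \cite[Theorem F]{FMO}.

\begin{theoremletters}\label{allprimes}
Let $G=AB$ be the product of the subgroups $A$ and $B$.

\emph{(1)} If $(\mathrm{H}_p)$ holds for every prime $p$, then $G$ is supersoluble and the Sylow subgroups of $G/\fit{G}$ are elementary abelian.

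\emph{(2)} If $p^2\nmid\abs{x^G}$ for every prime $p$ and every $p$-regular $x\in A\cup B$, then $\abs{G:\fit{G}}_p\leq p^4$ for every prime $p$. For each $p$, equality holds in some product in which all elements of $A\cup B$ have square-free class size.
\end{theoremletters}

Combining this with \cite[Theorem D]{FMO}, we obtain the following summary.

\begin{corollaryletters}\label{summary}
Let $G=AB$, and suppose that $\abs{x^G}$ is square-free for all $x\in A\cup B$. Then $G$ is supersoluble, $G'$ is abelian, and the Sylow subgroups of $G'$ and of $G/\fit{G}$ are elementary abelian. Moreover, $\abs{\fit{G}'}_p\leq p^2$ and $\abs{G:\fit{G}}_p\leq p^4$ for every prime $p$.
\end{corollaryletters}

The proofs in \cite{FMO, FMO2} start from a minimal normal subgroup contained in one of the factors. In an arbitrary product there may be none, and we work instead with factorised Sylow subgroups. The classification of finite simple groups enters through Proposition \ref{simple}. Section \ref{secfixed} contains the results for a fixed prime, and Section \ref{secall} those for all primes, in both cases with examples showing their limits.


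\section{Preliminary results}

The first lemma is elementary. Its parts (a) and (b) show that all our hypotheses on class sizes pass to quotients, a fact used below without comment.

\begin{lemma}\label{basic}
Let $N\unlhd G$, let $x\in G$, and let $P$ be a Sylow $p$-subgroup of $G$.

\emph{(a)} Both $\abs{N:\ce{N}{x}}$ and $\abs{(xN)^{G/N}}$ divide $\abs{x^G}$.

\emph{(b)} If $H\leqslant G$ and $\pi$ is a set of primes, each $\pi$-element of $HN/N$ is the image of a $\pi$-element of $H$.

\emph{(c)} If $p^2\nmid\abs{x^G}$, then $x$ centralises a conjugate of $\Phi(P)$.
\end{lemma}

For (c), observe that $\ce{G}{x}$ contains a subgroup of index at most $p$ in a conjugate of $P$.

\begin{lemma}[{\cite[1.3.2]{AFG}}]\label{sylow}
If $G=AB$ and $q$ is a prime, there are Sylow $q$-subgroups $Q_A$ of $A$ and $Q_B$ of $B$ such that $Q_AQ_B$ is a Sylow $q$-subgroup of $G$.
\end{lemma}

\begin{lemma}\label{normal}
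Suppose that every chief factor of $G$ which is a $p$-group has order $p$, and let $P$ be a Sylow $p$-subgroup of $G$. If $\Phi(P)\leqslant\Op{G}$, then $\Phi(P)\unlhd G$.
\end{lemma}

\begin{proof}
Let $C=\ce{G}{\Op{G}}$, and let $W$ be the intersection of the centralisers of the factors below $\Op{G}$ in a chief series through $\Op{G}$. Then $G/W$ has exponent dividing $p-1$, and $W/C$ is a $p$-group. Hence $W=CP$, and the Frattini argument gives $G=C\no{G}{P}$. Both $C$ and $\no{G}{P}$ normalise $\Phi(P)$.
\end{proof}

For a non-abelian simple group $S$ we put $\pi^*(S)=\pi(S)\setminus\pi(\Out(S))$. Order comparisons of the following kind are standard for factorised groups; compare \cite[Section 4]{FKMS}.

\begin{lemma}\label{count}
Let $G=AB$ have a minimal normal subgroup $N\cong S^k$ with $S$ non-abelian simple and $\ce{G}{N}=1$. If $q\in\pi^*(S)$, then
\[
\abs{S}_q^{\,k}\leq\abs{A\cap N}_q\,\abs{B\cap N}_q\;q^{(k-1)/(q-1)}.
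\]
\end{lemma}

\begin{proof}
The order of $G$ divides $\abs{A}\abs{B}$, which divides $\abs{A\cap N}\abs{B\cap N}\abs{G/N}^2$. So $\abs{N}$ divides $\abs{A\cap N}\abs{B\cap N}\abs{G/N}$. Now $G/N$ embeds in $\Out(S)\wr\op{Sym}(k)$, and $(k!)_q\leq q^{(k-1)/(q-1)}$.
\end{proof}

We now collect what we need about simple groups. The use of pairs of tori in (a) follows \cite[Section 3]{FKMS}, and (c) is essentially \cite[Lemma 3.1]{FKMS}. Recall that the prime graph $\Gamma(S)$ has vertex set $\pi(S)$, two primes being adjacent if $S$ has an element whose order is their product. Its components are given in \cite{Wil, Kon}. Orders and automorphisms of simple groups are taken from \cite{Atlas, GLS}.

\begin{proposition}\label{simple}
Let $S$ be a non-abelian simple group and let $p$ be a prime.

\emph{(a)} If $p\in\pi(S)$, there is $q\in\pi^*(S)\setminus\{p\}$ such that $\abs{x^S}_p\geq\min\{p^2,\abs{S}_p\}$ for every non-trivial $q$-element $x\in S$.

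\emph{(b)} If $\abs{S}_p=p$, then $p$ does not divide $\abs{\Out(S)}$.

\emph{(c)} If $p\notin\pi(S)$, there is $q\in\pi^*(S)$ with $q\geq5$ such that $\ce{S}{\alpha}$ is a $q'$-group for every non-trivial $p$-element $\alpha\in\op{Aut}(S)$.
\end{proposition}

\begin{proof}
(a) It suffices to consider elements $x$ of order $q$. If $q$ is not adjacent to $p$, then $\abs{x^S}_p=\abs{S}_p$. In particular, (a) holds for all $p$ provided that
\begin{equation}\label{two}
\text{two different components of $\Gamma(S)$ meet $\pi^*(S)$.}
\end{equation}

\emph{Sporadic groups and the Tits group.} Here $\abs{\Out(S)}\leq2$, the graph is disconnected, and $2$ is adjacent to $3$. So \eqref{two} holds.

\emph{Alternating groups.} Let $S=\op{Alt}(n)$, so that $\Out(S)$ is a $2$-group, and let $q_1\geq5$ be the largest prime not exceeding $n$. There is a prime between $y$ and $6y/5$ whenever $y\geq25$ \cite{Nag}. This and inspection for $n<30$ give $q_1>2n/3$. An element of order $q_1$ is thus a $q_1$-cycle, and its class size is
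\[
n(n-1)\cdots(n-q_1+1)/q_1
\]
or half of this number. It is divisible by $4$, which settles $p=2$. Suppose that $p$ is odd and $n\geq2p$, and let $\rho$ be the remainder of $n$ modulo $p$. Then $q_1>2(2p+\rho)/3\geq p+\rho$. So the numerator contains the factors $n-\rho$ and $n-\rho-p$, and $q=q_1$ works. If $n<2p$, take $q=q_1$ when $p\neq q_1$, and otherwise take for $q$ the preceding prime, which exceeds $q_1/2$. In both cases $p+q>n$, so $p$ and $q$ are not adjacent.

From now on $S$ is of Lie type over $\F_t$, where $t=r^f$ with $r$ prime, and $S$ is not one of the groups above. Let $\widehat S$ be the universal version of $S$, and let $d$ be the order of its centre. Then $d$ divides $t^2-1$, and every prime divisor of $\abs{\Out(S)}$ divides $6df$. By Zsigmondy's theorem \cite{Zsi}, for $m\geq3$ and $r^m\neq64$ the number $r^m-1$ has a primitive prime divisor, and this prime is congruent to $1$ modulo $m$. For $i\geq3$ and $(t,i)\neq(2,6)$, let $\ell_i$ be a primitive prime divisor of $r^{fi}-1$, with $\ell_3=7$ if $t=4$. Then $t$ has order $i$ modulo $\ell_i$, and $\ell_i\nmid6df$. If $f\geq3$, let $\ell_1$ be a primitive prime divisor of $r^f-1$, with $\ell_1=7$ if $t=64$. Then $\ell_1\nmid6f$.

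\emph{The groups $\op{PSL}_2(t)$, with $t\geq7$ and $t\neq9$.} The components are $\{r\}$ and the sets of prime divisors of $(t-1)/d$ and of $(t+1)/d$, and $\abs{\Out(S)}=df$. We obtain \eqref{two} from the primes $r$ and $3$ if $f\leq2$, from $2$ and $7$ if $t=8$, and otherwise from $\ell_1$ and a primitive prime divisor of $r^{2f}-1$.

\emph{The groups $\op{PSL}_3(t)$, $\op{PSU}_3(t)$, $\op{PSp}_4(t)$ with $t\geq3$, and the exceptional groups other than $E_7(t)$.} Here $d\leq3$. By \cite{Wil, Kon}, the primes modulo which $t$ has order $e$ form a union of components of $\Gamma(S)$, where $e$ is as follows:
\[
\begin{array}{c|c|c|c|c|c|c|c}
\op{PSL}_3&\op{PSp}_4,\ {}^2B_2&\op{PSU}_3,\ {}^2G_2&G_2&{}^3D_4,\ F_4,\ {}^2F_4&E_6&{}^2E_6&E_8\\ \hline
3&4&6&3\text{ or }6&12&9&18&30
\end{array}
\]
This union contains $\ell_e\in\pi^*(S)$, so for \eqref{two} we need a prime of $\pi^*(S)$ outside it. If $f\geq3$, take $\ell_1$. If $f\leq2$, then $\Out(S)$ is a $\{2,3\}$-group, and we take $r$ when $r\geq5$. There remain $t\in\{2,3,4,9\}$, where we take $3$ unless it divides $\abs{\Out(S)}$. It does so only for $\op{PSL}_3(4)$, $E_6(4)$ and ${}^2E_6(2)$, where we take $5$, and for ${}^3D_4(t)$, where we take $7$.

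\emph{Six groups over $\F_2$.} The groups $\op{PSL}_6(2)$, $\op{PSL}_7(2)$, $\op{PSp}_6(2)$, $\op{PSp}_8(2)$, $\op{P\Omega}^+_8(2)$ and $\op{P\Omega}^-_8(2)$ have the isolated vertices $31$, $127$, $7$, $17$, $7$ and $17$, respectively. Together with $5$, these give \eqref{two}.

\emph{The remaining groups.} Since $\op{PSU}_4(2)\cong\op{PSp}_4(3)$ has been treated, the primes $\ell_i,\ell_j\in\pi^*(S)$ in the table below exist. We write $\nu(m)=2m$, $m/2$ or $m$, according as $m$ is odd, $m\equiv2\pmod4$ or $4\mid m$. The numbers $c$ and $c'$ are the orders of the centralisers in $\widehat S$ of elements of order $\ell_i$ and $\ell_j$.
{\small
\[
\begin{array}{l|c|c|c|c}
\widehat S&i&c&j&c'\\ \hline
\op{SL}_n,\ n\geq4&n&(t^n-1)/(t-1)&n-1&t^{n-1}-1\\
\op{SU}_n,\ n\geq4&\nu(n)&(t^n-(-1)^n)/(t+1)&\nu(n-1)&t^{n-1}+(-1)^n\\
B_n,\ C_n,\ n\geq3\text{ odd}&2n&t^n+1&n&t^n-1\\
B_n,\ C_n,\ n\geq4\text{ even}&2n&t^n+1&2n-2&(t^{n-1}+1)t(t^2-1)\\
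{}^2D_n,\ n\geq4&2n&t^n+1&2n-2&(t^{n-1}+1)(t-1)\\
D_n,\ n\geq5\text{ odd}&2n-2&(t^{n-1}+1)(t+1)&n&t^n-1\\
D_n,\ n\geq4\text{ even}&2n-2&(t^{n-1}+1)(t+1)&n-1&(t^{n-1}-1)(t-1)\\
E_7&18&(t+1)(t^6-t^3+1)&9&(t-1)(t^6+t^3+1)
\end{array}
\]}%
For classical groups these orders are read off from the eigenvalues on the natural module, since semisimple elements of a simply connected algebraic group have connected centralisers. For $E_7$ both elements are regular, and their centralisers are the maximal tori of the stated orders (see \cite{VV}). As $\ell_i$ and $\ell_j$ are prime to $d$, the corresponding class sizes in $S$ are $|\widehat S|/c$ and $|\widehat S|/c'$.

If $p\nmid c$, take $q=\ell_i$, and if $p\nmid c'$, take $q=\ell_j$. Suppose that $p$ divides both $c$ and $c'$. In the first two rows $p$ then divides $t-\varepsilon$, where $\varepsilon=1$ and $-1$ respectively, and $(t-\varepsilon)^2$ divides $|\widehat S|/c$. In the other rows $p=2$ and $t$ is odd, and $t^2-1$ divides $|\widehat S|/c$. In either case $p\neq\ell_i$ and $p^2$ divides $|\widehat S|/c$, so $q=\ell_i$ works.

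(b) Since $4$ divides $\abs{S}$, the prime $p$ is odd. If it divides $\abs{\Out(S)}$, then $S$ is of Lie type. If $p\mid d$, or if $p=3$ and $S$ has type $D_4$ or ${}^3D_4$, the order formulae give $p^2\mid\abs{S}$. Otherwise $p\mid f$, say $t=t_0^p$. If $p=r$, then $p^2\mid t$. If $p\neq r$, then $p$ divides a factor $t^i\pm1$ in the order formula, or the factor $(t^{12}-1)/(t^4-1)$ for ${}^3D_4$. As $t\equiv t_0\pmod p$, the condition $p\mid t^i\pm1$ implies $p\mid t_0^i\pm1$ and hence $p^2\mid t^i\pm1$. In all cases $p^2\mid\abs{S}$, a contradiction.

(c) The cases examined in (a) show that $\pi^*(S)$ always contains a prime $q\geq5$. Any such prime will do if $p\nmid\abs{\Out(S)}$. Otherwise $S$ is of Lie type, $t=t_0^p$, and every automorphism of order $p$ is conjugate to a field automorphism. The order of its centraliser in $S$ divides the order of the universal group of the same type over $\F_{t_0}$. Let $e\geq2$ be the largest index of a cyclotomic polynomial occurring in the order formula of $\widehat S$. Then $fe>6$, because $f\geq p\geq3$ and $p=3$ occurs only for ${}^2B_2$, where $e=4$. Let $q$ be a primitive prime divisor of $r^{fe}-1$. Then $q>fe$, and $q\nmid d$ because $e\geq3$ or $d\leq2$. So $q\in\pi^*(S)$. Finally, $q$ divides no $t_0^j-1$ with $1\leq j\leq e$, and therefore it does not divide the order of the centraliser.
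\end{proof}


\section{Class sizes not divisible by the square of a fixed prime}\label{secfixed}

Two propositions deal with the abelian chief factors. The first observation in the next proof, that the Sylow $q$-subgroups of the factors are cyclic for $q\neq p$, goes back to \cite[Lemma 2.4]{BCL}.

\begin{proposition}\label{linear}
Let $V$ be a vector space over $\F_p$ and let $M=AB$ be an irreducible subgroup of $\op{GL}(V)$. If $\dim[V,x]\leq1$ for every $p$-regular $x\in A\cup B$ of prime power order, then $\dim V=1$.
\end{proposition}

\begin{proof}
Such an element $x$ is diagonalisable, with eigenvalues $1,\ldots,1,\det x$. Hence $A\cap\op{SL}(V)$ and $B\cap\op{SL}(V)$ are $p$-groups, and for $q\neq p$ the Sylow $q$-subgroups of $A$ and $B$ embed in $\F_p^\times$. If $p=2$, then $M$ is a $2$-group and we are done. So let $p$ be odd.

For $q\neq p$, Lemma \ref{sylow} gives a Sylow $q$-subgroup $Q=\langle a\rangle\langle b\rangle$ of $M$ with $a\in A$ and $b\in B$. For $X\leqslant Q$, let $e_X=\abs{X}^{-1}\sum_{x\in X}x\in\op{End}(V)$. The factorisation of $Q$ yields
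\[
e_{\langle a\rangle}e_{\langle b\rangle}=e_Q=e_{\langle b\rangle}e_{\langle a\rangle}.
\]
Moreover $a=e_{\langle a\rangle}+(\det a)(1-e_{\langle a\rangle})$, and similarly for $b$. Thus $a$ and $b$ commute, and $Q$ is abelian. Also $Q\cap\op{SL}(V)$ embeds in $Q/\langle a\rangle$, so it is cyclic. Taking $q=2$, we see that $M\cap\op{SL}(V)$ has a normal $2$-complement. Hence $M$ is soluble, by the odd order theorem.

Suppose that $\dim V\geq2$. Then $M\neq1$ and $\Op{M}=1$, so $M$ has a non-trivial normal $q$-subgroup $R$ for some $q\neq p$. With $Q$ as above, irreducibility gives
\[
V=[V,R]=[V,Q]=[V,a]+[V,b].
\]
So $V=[V,a]\oplus[V,b]$ has dimension $2$. The line $[V,a]$ is $b$-invariant and different from $[V,b]$, whence $[V,a]=\ce{V}{b}$.

If $p$ divided $\abs{M}$, then $M$ would have two distinct Sylow $p$-subgroups, and these generate $\op{SL}_2(p)$. This is impossible, since the Sylow $2$-subgroups of $M$ are abelian. Therefore $A$ and $B$ embed in $\F_p^\times$ and are abelian. But then $A$ stabilises $[V,a]$ and $B$ stabilises $\ce{V}{b}=[V,a]$, contrary to irreducibility.
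\end{proof}

\begin{proposition}\label{qgroup}
Let $p\neq q$ be primes, let $N$ be a normal $q$-subgroup of $G$, and let $D$ be a $p$-subgroup with $DN\unlhd G$. If a Sylow $q$-subgroup $Q$ of $G$ is generated by elements each of which centralises a conjugate of $D$, then $D\unlhd G$.
\end{proposition}

\begin{proof}
Let $M=\no{G}{D}$. The Frattini argument gives $G=MN$. So each of the given generators lies in $Q\cap M^u=(Q\cap M)^u$ for some $u\in N\leqslant Q$. If $Q\cap M$ were contained in a maximal subgroup of $Q$, that subgroup would be normal in $Q$ and would contain all the generators. Hence $N\leqslant Q\leqslant M$, and $M=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $N$ be a chief factor of order divisible by $p$. Passing to a quotient, we may assume that it is a minimal normal subgroup. If $N$ is abelian, then $\abs{[N,x]}=\abs{N:\ce{N}{x}}\leq p$ for all $x$ as in $(\mathrm{H}_p)$. Proposition \ref{linear}, applied to $G/\ce{G}{N}$, gives $\abs{N}=p$.

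Now let $N=S_1\times\cdots\times S_k$, with each $S_i$ isomorphic to a non-abelian simple group $S$. We may assume that $\ce{G}{N}=1$. Choose $q$ as in Proposition \ref{simple}(a). If $x=(x_1,\ldots,x_k)$ is a $q$-element of $A\cap N$ or of $B\cap N$, then $\abs{x^N}=\prod_i\abs{x_i^{S_i}}$ is not divisible by $p^2$. If $\abs{S}_p\geq p^2$, this forces $x=1$, and Lemma \ref{count} gives $q^k\leq q^{k-1}$, which is absurd. Thus $\abs{S}_p=p$, and each such $x$ has at most one non-trivial coordinate.

Suppose that $k\geq2$, and let $U$ be a Sylow $q$-subgroup of $A\cap N$. Being a subgroup contained in the union of the $S_i$, it lies in a single $S_i$. For $a\in A$, the group $U^a$ is conjugate to $U$ in $A\cap N$, so it lies in $S_i$ too. Hence $A$ normalises $S_i$ if $U\neq1$. In that case $B$ is transitive on $\{S_1,\ldots,S_k\}$, because $G=AB$, and the same argument applied to $B$ shows that $B\cap N$ is a $q'$-group. By symmetry we always have $\abs{A\cap N}_q\abs{B\cap N}_q\leq\abs{S}_q$. Lemma \ref{count} now yields $\abs{S}_q\leq q^{1/(q-1)}\leq2$. This is impossible, since $q$ and $4$ both divide $\abs{S}$. So $k=1$ and $\abs{N}_p=p$.

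(2) Let $G$ be a counterexample of least order, and put $D=\Phi(P)$. Then $DN\unlhd G$ for every non-trivial normal subgroup $N$. By (1) and Lemma \ref{normal}, $D\not\leqslant\Op{G}$. It follows that $\Op{G}=1$ and $D\neq1$. If $N_1$ and $N_2$ were distinct minimal normal subgroups, then $DN_1\cap DN_2$ would be a normal $p$-subgroup containing $D$. So $G$ has a unique minimal normal subgroup $N$.

By Lemma \ref{basic}(c), every $p$-regular element of prime power order in $A\cup B$ centralises a conjugate of $D$. Hence Lemma \ref{sylow} and Proposition \ref{qgroup} show that $N$ is not abelian. Write $N=S_1\times\cdots\times S_k$ as before, and note that $\ce{G}{N}=1$. If $p$ divides $\abs{N}$, then $N$ is simple with $\abs{N}_p=p$, by (1). Proposition \ref{simple}(b) then gives $\abs{P}=p$ and $D=1$, a contradiction. So $N$ is a $p'$-group, and in particular $p\geq3$.

Choose $q\geq5$ as in Proposition \ref{simple}(c). We claim that
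\begin{equation}\label{third}
\abs{A\cap N}_q\leq\abs{S}_q^{\,k/3}\quad\text{and}\quad\abs{B\cap N}_q\leq\abs{S}_q^{\,k/3}.
\end{equation}
The orbits on $\{S_1,\ldots,S_k\}$ of any conjugate of $D$ are those of the normal subgroup $DN$. They therefore have a common length $m$, which is a power of $p$.

Suppose first that $m=1$. If $D$ centralised some $S_i$, then $DN$ would induce only inner automorphisms on $S_i$, and hence on every $S_j$, by normality. As $p\nmid\abs{S}$, this would give $D\leqslant\ce{G}{N}=1$. So $D$ acts non-trivially on each $S_i$, and $\ce{N}{D}$ is a $q'$-group by the choice of $q$. Every $q$-element of $A\cap N$ or $B\cap N$ lies in a conjugate of $\ce{N}{D}$, and so it is trivial.

Suppose next that $m>1$, so that $m\geq3$. If an element of $N$ centralises a conjugate of $D$, its non-trivial coordinates form a union of orbits. Thus the projection onto $k/m$ coordinates, one from each orbit, is injective on the Sylow $q$-subgroups of $A\cap N$ and of $B\cap N$. This proves \eqref{third}.

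Lemma \ref{count} and \eqref{third} now give $q^{k/3}\leq\abs{S}_q^{\,k/3}\leq q^{(k-1)/4}$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
Part (2) is immediate from Theorem \ref{main}(1). In (1), if $p$ is odd then $\abs{G}$ is odd, and $G$ is soluble. If $p=2$, then no chief factor has order divisible by $4$, and again $G$ is soluble. The chief factors of order divisible by $p$ have order $p$, and they are central because $\gcd(p-1,\abs{G})=1$. So $G$ is $p$-nilpotent. The last assertion is Theorem \ref{main}(2).
\end{proof}

\begin{example}
Let $D_{14}$ be dihedral of order $14$, and let $G=\op{Alt}(5)\times D_{14}\times D_{14}$. Then $G=AB$ with $A=\op{Alt}(4)\times D_{14}\times1$ and $B=C_5\times1\times D_{14}$, and $(\mathrm{H}_7)$ holds. This is not a core-factorisation, as the quotient $\op{Alt}(5)$ shows. Nor does the trivial factorisation satisfy $(\mathrm{H}_7)$, since $G$ has involutions of class size $49$.
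\end{example}

\begin{proof}[Proof of Theorem \ref{charac}]
Assume (1), which passes to quotients. Call a $q$-element, with $q\neq p$, \emph{good} if its class size is not divisible by $p^2$.

We first prove solubility, for which we may assume that $p=2$. If $G$ is not soluble, then after passing to a quotient it has a non-abelian minimal normal subgroup $N=S_1\times\cdots\times S_k$, with $S_i\cong S$. Take the odd prime $q$ given by Proposition \ref{simple}(a), and let $x$ be a good $q$-element. If $x$ moved some $S_i$, then $\abs{S}$, and hence $4$, would divide $\abs{N:\ce{N}{x}}$. So $x$ normalises each $S_i$, and it induces an inner automorphism there because $q\in\pi^*(S)$. By the choice of $q$, all these automorphisms are trivial. Hence a Sylow $q$-subgroup of $G$ centralises $N$, which is impossible since $q$ divides $\abs{N}$.

Now let $V$ be a chief factor which is a $p$-group, and let $x$ be good. Then $V=\ce{V}{x}\times[V,x]$ with $\abs{[V,x]}\leq p$. Since the order of $x$ is prime to $p-1$, it centralises $V$. So $G/\ce{G}{V}$ is a $p$-group, and $V$ is central of order $p$. Thus $G$ is $p$-nilpotent.

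Finally, we show by induction on $\abs{G}$ that $\Phi(P)\leqslant\Op{G}$, where $P$ is a Sylow $p$-subgroup. We may assume that $\Op{G}=1$ and $G\neq1$. A minimal normal subgroup $N$ is then a $q$-group with $q\neq p$. By induction and Lemma \ref{normal}, $\Phi(P)N\unlhd G$. Lemma \ref{basic}(c) and Proposition \ref{qgroup} give $\Phi(P)\unlhd G$, as required.

Conversely, assume (2), and let $q\neq p$. By coprime action, $\op{O}_{p'}(G)$ has a $P$-invariant Sylow $q$-subgroup $Q$. The elementary abelian group $P/\Op{G}$ acts on $Q$. Hence $Q$ is generated by the subgroups $\ce{Q}{P_0}$ with $\Op{G}\leqslant P_0\leqslant P$ and $P/P_0$ cyclic \cite[8.3.4]{KS}. Here $\abs{P:P_0}\leq p$, so all elements of these subgroups are good.
\end{proof}

\begin{corollary}\label{many}
Let $G=A_1\cdots A_n$ be a product of subgroups with $A_iA_j=A_jA_i$ for all $i,j$, and let $\gcd(p-1,\abs{G})=1$. If $p^2\nmid\abs{x^G}$ for every $p$-regular $x\in A_1\cup\cdots\cup A_n$ of prime power order, then $G$ is soluble and $p$-nilpotent, and $G/\Op{G}$ has elementary abelian Sylow $p$-subgroups.
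\end{corollary}

\begin{proof}
By Lemma \ref{sylow} and induction on $n$, every Sylow $q$-subgroup of $G$ is generated by conjugates of $q$-elements of the factors. Now apply Theorem \ref{charac}.
\end{proof}

\begin{example}
For a general prime, condition (1) of Theorem \ref{charac} implies neither conclusion of Theorem \ref{main}.

(a) Let $p$ be odd, and let the dihedral group $D_8$ act on $\F_p^2$ by signed permutation matrices. In $\F_p^2\rtimes D_8$ the reflections have class size $2p$ and generate a Sylow $2$-subgroup, yet $\F_p^2$ is a chief factor.

(b) Let $G=\op{Alt}(5)\wr C_{49}$ and $p=7$. For $q\in\{2,3,5\}$, a Sylow $q$-subgroup is generated by tuples whose entries are all conjugate in $\op{Alt}(5)$. Such a tuple is conjugate to a constant one, so its class size is prime to $7$. However, $\op{O}_7(G)=1$ and the Sylow $7$-subgroups are cyclic of order $49$.
\end{example}

We turn to Theorem \ref{unbounded}. The next lemma is an equivariant form of a construction of Malestein and Putman \cite[Section 2]{MP}. The idea of inducing a character from $Z$ to obtain a module without fixed vectors, used afterwards, is also taken from there.

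\begin{lemma}\label{cover}
Let $V$ be a vector space over $\F_q$, with $q$ prime, and let $m>1$ be a power of $q$ with $m\geq\dim V$. There exist a $q$-group $E$ on which $\op{GL}(V)$ acts, an equivariant epimorphism $\pi\colon E\to V$, an invariant subgroup $Z\leqslant\op{Z}(E)\cap\ker\pi$, and a homomorphism $\lambda\colon Z\to\F_q$ such that $y^m\in Z$ and $\lambda(y^m)\neq0$ for all $y\in E\setminus\ker\pi$.
\end{lemma}

\begin{proof}
In the tensor algebra of $V$, truncated above degree $m$, let
\[
E=1+(V\oplus V^{\otimes2}\oplus\cdots\oplus V^{\otimes m}),\qquad Z=1+V^{\otimes m},
\]
and let $\pi$ be the component of degree one. If $\pi(y)=v$, then $y^m=1+(y-1)^m=1+v^{\otimes m}$. Identify $V$ with a subspace of $\F_{q^m}$, and choose an $\F_q$-linear map $\tau\colon\F_{q^m}\to\F_q$ with $\tau(1)=1$. Define $\lambda$ on $Z\cong V^{\otimes m}$ by
\[
v_1\otimes\cdots\otimes v_m\longmapsto\tau\bigl(v_1v_2^{\,q}\cdots v_m^{\,q^{m-1}}\bigr).
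\]
Then $\lambda(y^m)$ is the norm of $v$, which is non-zero when $v\neq0$.
\end{proof}

\begin{proposition}\label{affine}
Let $p$ be a prime and $n\geq0$. There is a soluble group $L$, all of whose prime divisors are congruent to $1$ modulo $p$, with the following property. There exist distinct primes $q_1,\ldots,q_n$, non-zero $\F_{q_i}$-spaces $V_i$, $q_i'$-subgroups $H_i\leqslant\op{GL}(V_i)$ and epimorphisms $\theta_i\colon L\to V_i\rtimes H_i$ such that, for each $g\in L$, at most one of the affine maps $\theta_i(g)$ has no fixed point.
\end{proposition}

\begin{proof}
For $n=0$ take $L=1$. Suppose that $L$ has been constructed for $n$. For each $i$, apply Lemma \ref{cover} to $V_i$ with a power $m_i\geq\max\{\dim V_i,\abs{L}_{q_i}\}$ of $q_i$, obtaining $E_i$, $\pi_i$, $Z_i$ and $\lambda_i$. Extend $\pi_i$ to an epimorphism $E_i\rtimes H_i\to V_i\rtimes H_i$, whose kernel $K_i$ is a $q_i$-group. Put
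\[
\widetilde L=\Bigl\{(g,y_1,\ldots,y_n)\in L\times\prod_i(E_i\rtimes H_i)\;:\;\pi_i(y_i)=\theta_i(g)\text{ for all }i\Bigr\}.
\]
This group maps onto $L$ with kernel $\prod_iK_i$. So it is soluble, it has the same prime divisors as $L$, and $Z=\prod_iZ_i$ is an abelian normal subgroup of it.

By Dirichlet's theorem there is a prime $q\equiv1\pmod{p|\widetilde L|}$. Choose $\zeta_i\in\F_q^\times$ of order $q_i$, and define $\chi\colon Z\to\F_q^\times$ by $\chi(z)=\zeta_i^{\lambda_i(z)}$ for $z\in Z_i$. Let $W$ be the $\F_q\widetilde L$-module induced from $\chi$.

Let $x=(g,y_1,\ldots,y_n)\in\widetilde L$ be a $q_i$-element with $\theta_i(g)\neq1$. Then $\theta_i(g)\in V_i$, so $y_i\in E_i\setminus K_i$. We have $g^{m_i}=1$. For $j\neq i$, it follows that $y_j^{m_i}$ is a $q_i$-element of $K_j$, and so it is trivial. Thus $x^{m_i}\in Z_i$ and $\chi(x^{m_i})\neq1$. The same holds for all conjugates of $x$. Hence $x^{m_i}$ acts diagonally on $W$ without the eigenvalue $1$, and $\ce{W}{x}=0$.

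Now let $\tilde g\in\widetilde L$ map to $g\in L$, and suppose that some $\theta_i(g)$ has no fixed point. An affine map of $V_i$ of order prime to $q_i$ fixes the average of any of its orbits, so $q_i$ divides the order of $\theta_i(g)$. By the previous paragraph, applied to the $q_i$-part of $\tilde g$, we get $\ce{W}{\tilde g}=0$. Therefore every affine map of $W$ with linear part $\tilde g$ has a fixed point.

Consequently $W\rtimes\widetilde L$ has the required property for $n+1$. It acts on $V_1,\ldots,V_n$ through $L$, and on $V_{n+1}=W$ by its natural affine action, with $q_{n+1}=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Take $L$ as in Proposition \ref{affine}, and let it act on $V=V_1\times\cdots\times V_n$ by the linear parts of the $\theta_i$. Let $P=\langle s_1,\ldots,s_n\rangle$ be elementary abelian of order $p^n$, where $s_i$ acts on $V_i$ as a scalar of order $p$ and trivially on the other $V_j$. Put $G=V\rtimes(L\times P)$. This group is soluble, and $\gcd(p-1,\abs{G})=1$ because all its prime divisors are at least $p$. Also $P$ is a Sylow $p$-subgroup, and $\Op{G}=1$ because $P$ acts faithfully on $V$.

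For $g\in L$, let $\delta(g)\in V$ be the tuple of translation parts of the $\theta_i(g)$. Consider the subgroups
\[
A=\{\delta(g)g:g\in L\},\qquad B=L\times P.
\]
In the affine action of $G$ on $V$, the stabiliser of the origin is $B$. The group $A$ acts on $V_i$ through $\theta_i$, and so transitively. As the $\abs{V_i}$ are pairwise coprime, $A$ is transitive on $V$. Hence $G=AB$.

The elements of $B$ centralise $P$. If $a\in A$, there is an index $i$ such that $a$ fixes a point of $V_j$ for every $j\neq i$. So $a$ is conjugate under $V$ to an element of $V_iL$, and this element centralises $\langle s_j:j\neq i\rangle$. Thus $p^2\nmid\abs{a^G}$.
\end{proof}


\section{Square-free class sizes}\label{secall}

The bound in Theorem \ref{allprimes} comes from the following result, which involves only one prime.

\begin{proposition}\label{four}
Let $G=AB$ be supersoluble, and let $p$ be a prime such that $p^2\nmid\abs{x^G}$ for every $p$-regular $x\in A\cup B$. Then $\abs{G:\fit{G}}_p\leq p^4$.
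\end{proposition}

\begin{proof}
We may assume that $\Phi(G)=1$. Then $\fit{G}=L_1\times\cdots\times L_s$, where the $L_i$ are normal subgroups of prime order, and $\fit{G}$ has an abelian complement $H$ which acts faithfully on it. Let $P$ be the Sylow $p$-subgroup of $H$. Put $P_i=\ce{P}{L_i}$ and $I=\{i:P_i\neq P\}$. The subgroups $P_i$ with $i\in I$ intersect trivially, and $\abs{L_i}\neq p$ for $i\in I$.

Projection onto $L_i$ and the action of $H$ define a homomorphism $\theta_i\colon G\to L_i\rtimes\op{Aut}(L_i)$ whose image contains $L_i$. Say that $x\in G$ \emph{translates} $L_i$ if $1\neq\theta_i(x)\in L_i$. In this case $\ce{G}{x}\leqslant\ce{G}{L_i}$, since $L_i$ is self-centralising in $L_i\rtimes\op{Aut}(L_i)$. If moreover $i\in I$, the $p'$-part of $x$ also translates $L_i$.

Let $i\in I$. Since $L_i$ is a normal Sylow subgroup of prime order of $\theta_i(A)\theta_i(B)$, it lies in $\theta_i(A)$ or in $\theta_i(B)$. So some $p$-regular element of $A\cup B$ translates $L_i$, and the hypothesis gives $\abs{P:P_i}=p$. Furthermore:
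\begin{equation}\label{both}
\text{if $i,j\in I$ and $P_i\neq P_j$, then no element of $A\cup B$ translates both $L_i$ and $L_j$.}
\end{equation}
Indeed, the class size of the $p'$-part of such an element would be divisible by $\abs{P:P_i\cap P_j}=p^2$.

Suppose that $L_i\leqslant\theta_i(A)$ for three indices in $I$, say $1,2,3$, with $P_1,P_2,P_3$ distinct. Let $\overline A$ be the image of $A$ under $(\theta_1,\theta_2,\theta_3)$. Its derived subgroup lies in $L_1\times L_2\times L_3$. By \eqref{both}, each element of $\overline A{}'$ has at most one non-trivial coordinate, so we may assume that $\overline A{}'\leqslant L_1$. Then $\theta_2(A)$ and $\theta_3(A)$ are abelian, whence $\theta_2(A)=L_2$ and $\theta_3(A)=L_3$. As $A$ is not the union of two proper subgroups, some element of $A$ lies outside both $\ker\theta_2$ and $\ker\theta_3$. This contradicts \eqref{both}.

The same argument applies to $B$. Hence there are at most four distinct subgroups $P_i$ with $i\in I$, and $\abs{P}\leq p^4$.
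\end{proof}

\begin{example}\label{sharp}
Given a prime $p$, choose primes $q\equiv1\pmod p$ and $r\equiv1\pmod{pq}$. Let
\[
G_1=\bigl(\langle u\rangle\rtimes(\langle h\rangle\times\langle s\rangle)\bigr)\times\bigl(\langle v\rangle\rtimes\langle w\rangle\bigr)
\]
be the direct product of Frobenius groups of orders $rqp$ and $qp$, where $u,h,s,v,w$ have orders $r,q,p,q,p$. The subgroups $A_1=\langle u,hv\rangle$ and $B_1=\langle h,s,w\rangle$ have orders $rq$ and $qp^2$ and intersect trivially, so $G_1=A_1B_1$. The class sizes in $G_1$ of the elements of $A_1$ are $1$, $pq$ and $pr$, and those of the elements of $B_1$ divide $qr$. Also $\fit{G_1}=\langle u,v\rangle$ has index $qp^2$.

Construct $G_2=A_2B_2$ in the same way, from primes $q',r'\notin\{q,r\}$. Then $G=G_1\times G_2$ is the product of
\[
A=A_1\times B_2\qquad\text{and}\qquad B=B_1\times A_2.
\]
Every element of $A\cup B$ has class size dividing the square-free number $pqrq'r'$, and $\abs{G:\fit{G}}_p=p^4$. For $p=2$ one may take $(q,r,q',r')=(3,7,5,11)$.
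\end{example}

\begin{proof}[Proof of Theorem \ref{allprimes}]
(1) By Theorem \ref{main}(1), every chief factor has square-free order, and hence prime order. So $G$ is supersoluble. The Sylow $p$-subgroups of $G/\fit{G}$ are isomorphic to those of $G/\Op{G}$, which are elementary abelian by Theorem \ref{main}(2).

(2) The bound follows from (1) and Proposition \ref{four}, and Example \ref{sharp} attains it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{summary}]
Theorem \ref{allprimes} gives supersolubility and the assertions on $G/\fit{G}$. The rest is \cite[Theorem D]{FMO}, which states that if $G=AB$ is supersoluble and all elements of prime power order in $A\cup B$ have square-free class size, then $G'$ is abelian with elementary abelian Sylow subgroups, and $\abs{\fit{G}'}_p\leq p^2$ for every prime $p$.
\end{proof}


\end{document}
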